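\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\En}{\mathcal E}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}

\begin{document}

\title{The 1-D $SU(n)$ Hubbard Model and the Absence of a Hermitian
Hamiltonian for the $SU(N)$ Lieb--Wu Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We reduce the Hamiltonian and the transfer matrix of the $SU(n)$ Hubbard model
exactly to those of twisted Hubbard chains. The Bethe ansatz equations proposed
for this model by Hou, Peng and Yue are instead the $SU(N)$ Lieb--Wu equations,
which date from 1980. We prove that for $N\ge3$ they describe no Hermitian
Hamiltonian, of any range and on any space of states, whose matrix elements are
entire functions of the boundary twists. The obstruction affects every
three-particle level with three different colours, at every non-zero coupling
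and on all long rings. We prove a corresponding statement for the ground state
at finite density. For three particles we also construct a local Hamiltonian,
with indefinite metric, which the equations do solve.
\end{abstract}

\section{Introduction}

The 1-D Hubbard model is the basic solvable model of correlated electrons. Lieb
and Wu \cite{LW} solved it with Yang's nested Bethe ansatz \cite{Yang}, and
Shastry \cite{Sh} found its transfer matrix. The eigenvalues of that matrix,
including twisted boundary conditions, were obtained in Refs.~\cite{YD,MR}.

Choy and Haldane \cite{Choy} extended the Lieb--Wu equations to $N$ colours and
to bosons. They then found that the wave functions violate the Schr\"odinger
equation when three particles share a site \cite{CH}. The $SU(N)$ equations
were later attributed to a chain without triple occupancy and studied as the
degenerate Hubbard model \cite{LS,FS1}. That identification was re-examined in
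Ref.~\cite{FS2}, and the equations remain in use as an approximation
\cite{Man}. The failure of the wave functions leaves open whether the
\emph{energies} are exact for another Hamiltonian, which might have many-body
terms, long-range terms or extra states. To our knowledge this question has not
been answered.

A different generalization, the $SU(n)$ Hubbard model, was built by Maassarani
\cite{Ma} from two $SU(n)$ XX chains \cite{MM}. Hou, Peng and Yue \cite{HPY}
proposed that it is solved by the $SU(N)$ Lieb--Wu equations with $N=2n-2$, and
left its transfer matrix as an open problem. Fomin, Frappat and Ragoucy
\cite{FFR} later found, by the coordinate Bethe ansatz, the ordinary Lieb--Wu
equations with additional phases.

In this paper we treat both the model and the equations. In section 2 we reduce
Maassarani's transfer matrix to Shastry's, with exact multiplicities. This
confirms the form of the equations of Ref.~\cite{FFR} and extends the reduction
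to all charges generated by the transfer matrix. Sections 3 and 4 contain the
main results. Section 3 shows that no Hermitian Hamiltonian, entire in the
twists, has the three-particle energies of the $SU(N)$ equations, and identifies
the state of negative norm responsible for this. Section 4 treats the ground
state at finite density. Section 5 gives the conclusions and the limits of the
results.

\section{The Hamiltonian and the transfer matrix}

Let $E^{\alpha\beta}$ be the $n\times n$ matrix units and $C=1-2E^{nn}$. We
write $g$ for the real coupling $n^2U$ of Refs.~\cite{Ma,HPY}. On a ring of $L$
sites,
\begin{equation}\label{H}
H=\sum_{x=1}^L\sum_{s=\sigma,\tau}\sum_{\alpha<n}
\bigl(E^{n\alpha}_{s,x}E^{\alpha n}_{s,x+1}+E^{\alpha n}_{s,x}E^{n\alpha}_{s,x+1}\bigr)
+\frac g4\sum_{x=1}^LC_{\sigma,x}C_{\tau,x}.
\end{equation}
The transfer matrix is \cite{Ma}
\begin{equation}
T(\lambda)={\rm tr}_0({\cal L}_{0L}\cdots{\cal L}_{01}),\qquad
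{\cal L}_{0x}=I_0R^\sigma_{0x}R^\tau_{0x}I_0,
\end{equation}
where $I_0=\exp(hC_{\sigma,0}C_{\tau,0}/2)$, $\sinh2h=\frac g4\sin2\lambda$, and
\begin{align}
R={}&\cos\lambda\Bigl(E^{nn}\otimes E^{nn}+\sum_{\alpha,\beta<n}E^{\beta\alpha}\otimes E^{\alpha\beta}\Bigr)
+\sin\lambda\sum_{\alpha<n}(E^{nn}\otimes E^{\alpha\alpha}+E^{\alpha\alpha}\otimes E^{nn})\nonumber\\
&+\sum_{\alpha<n}(E^{n\alpha}\otimes E^{\alpha n}+E^{\alpha n}\otimes E^{n\alpha}).\label{R}
\end{align}
The state $n$ is a vacancy, and $\alpha<n$ is a particle of colour $\alpha$.

For $n=2$ we need twisted operators. In $H^{(2)}(w_\sigma,w_\tau)$ a hop of
species $s$ from $L$ to $1$ has the factor $w_s$, and the reverse hop has
$w_s^{-1}$. In $T^{(2)}(\lambda;w_\sigma,w_\tau)$ the matrix
${\rm diag}(w_\sigma,1)\otimes{\rm diag}(w_\tau,1)$ is inserted under the trace.

Fix the numbers $K_\sigma,K_\tau$ of particles of the two species. For each
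species, describe a basis state by its occupied sites and by the word formed by
its colours from left to right. This device is familiar from the $U=\infty$
Hubbard chain \cite{OS}; see also Ref.~\cite{MM}. The sector becomes the $n=2$
sector tensored with
$(\CC^{n-1})^{\otimes K_\sigma}\otimes(\CC^{n-1})^{\otimes K_\tau}$. A hop from
$L$ to $1$ applies the shift $S_s$ which moves the last letter to the front. The
reverse hop applies $S_s^{-1}$, and no other term changes a word. Hence
$H=H^{(2)}(S_\sigma,S_\tau)$.

For $T$, read the auxiliary space as lying just left of site $x$ before
${\cal L}_{0x}$ acts, and just right of it afterwards. Every term of (\ref{R})
then preserves the word, with a weight that depends only on the occupations.
The same holds for $I_0$. If the auxiliary space enters and leaves empty, the
word $W$ of the chain is unchanged. If it enters and leaves with colour
$\alpha$, the new word satisfies $\alpha W=W'\alpha$. For $K_s>0$ this forces
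$\alpha$ to be the last letter of $W$, and $W'=S_sW$. For $K_s=0$ the sum over
$\alpha$ gives $n-1$. Thus
\begin{equation}
T(\lambda)=T^{(2)}(\lambda;S_\sigma,S_\tau),
\end{equation}
where $S_s$ means the number $n-1$ if $K_s=0$. On words of length $K>0$ we have
$S^K=1$ and ${\rm tr}\,S^r=(n-1)^{\gcd(r,K)}$. So a $K$-th root of unity $w$ is
an eigenvalue of $S$ with multiplicity
\begin{equation}
\nu_K(w)=\frac1K\sum_{r=1}^Kw^{-r}(n-1)^{\gcd(r,K)} .
\end{equation}

Now let $L$ be even and $0<K_s<L$. A change of sign on one sublattice makes all
hopping amplitudes negative. The classes of basis states connected by $H$ are
labelled by the two words up to cyclic shifts. On each class the positive ground
state of $H^{(2)}(1,1)$ gives a positive eigenvector of $H$. By the
Perron--Frobenius theorem it is the unique ground state of that class. We have
obtained the following.

\medskip\noindent{\bf Result 1.} {\it In the sector $(K_\sigma,K_\tau)$, one
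unitary transformation takes $H$ and $T(\lambda)$ to the direct sums of
$H^{(2)}(w_\sigma,w_\tau)$ and $T^{(2)}(\lambda;w_\sigma,w_\tau)$ over
$w_s^{K_s}=1$, with multiplicities $\nu_{K_\sigma}(w_\sigma)\nu_{K_\tau}(w_\tau)$.
An absent species contributes $w_s=n-1$ once. For even $L$ and $0<K_s<L$, the
lowest energy at fixed $g$ is independent of $n$ and has degeneracy
$\nu_{K_\sigma}(1)\nu_{K_\tau}(1)$.}

\medskip
The eigenvalues of $T(\lambda)$ are therefore those of the twisted $n=2$ problem
of Refs.~\cite{YD,MR}. The ground state formula of Ref.~\cite{HPY} depends on
$n$ at fixed $g$, so it does not describe (\ref{H}). The error lies in the
scattering matrix used there. It lets two particles of one species and
different colours pass each other, which (\ref{H}) forbids.

\section{The eigenvalues of the $SU(N)$ equations}

We now ask whether the equations of Ref.~\cite{HPY} belong to any other
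Hamiltonian. Let there be $m_a$ particles of colour $a=1,\dots,N$, with twist
$\omega_a=e^{i\phi_a}$. Put
\[
z_j=e^{ik_j},\qquad u(z)=z-z^{-1},\qquad u_j=u(z_j),\qquad u_{ij}=u_i-u_j,\qquad
f(x)=\frac{x+g/2}{x-g/2}.
\]
Let $V_0=\{u_j\}$, and let $V_a$ be a set of $m_{a+1}+\dots+m_N$ further roots,
so that $V_N$ is empty. The $SU(N)$ Lieb--Wu equations and the energy are
\begin{gather}
z_j^L=\omega_1\prod_{v\in V_1}f(u_j-v),\qquad \En=\sum_j(z_j+z_j^{-1}),\label{BA1}\\
\omega_a\prod_{y\in V_{a-1}}f(y-v)=\omega_{a+1}
\prod_{v'\in V_a\setminus\{v\}}f\Bigl(\frac{v'-v}2\Bigr)\prod_{y\in V_{a+1}}f(v-y),
\qquad v\in V_a,\ a\ge1.\label{BA2}
\end{gather}
For $\omega_a=1$ and $N=2n-2$ these are the equations of Ref.~\cite{HPY}, with
$v=2i\tilde p$, $g=2\gamma$ and a constant dropped from the energy. A solution
is {\it admissible} if the roots within each $V_a$ are distinct and no factor
is $0$ or $\infty$.

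By a {\it real family} we mean a square matrix ${\cal H}(\phi)$, of any size,
which is entire in $\phi$ and has only real eigenvalues for real $\phi$.
Consider a finite-dimensional sector of a Hermitian Hamiltonian on a ring which
conserves the colour numbers. Twisting multiplies each of its finitely many
terms by a monomial in the $\omega_a^{\pm1}$, so we get a real family. The range
of the terms and the local space of states are arbitrary. A twist changes the
periodicity condition but not the scattering. A Bethe ansatz solution would
therefore make $\En$ an eigenvalue of ${\cal H}(\phi)$ on an open set of twists.
We show that this is impossible.

\subsection{The sum rules}

Take an admissible solution, put $Q_a(x)=\prod_{v\in V_a}(x-v)$, and form the
usual nested eigenvalue \cite{KR}
\[
\Lambda(x)=\sum_{a=1}^N\omega_a\,
\frac{Q_{a-1}(x-(a+1)g/2)}{Q_{a-1}(x-(a-1)g/2)}\,
\frac{Q_a(x-(a-2)g/2)}{Q_a(x-ag/2)} .
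\]
All poles are simple. At $x=v+ag/2$ with $v\in V_a$, $a\ge1$, the residues of
the terms $a$ and $a+1$ cancel by (\ref{BA2}). By (\ref{BA1}), the residue at
$u_j$ is $-gz_j^L\prod_{i\ne j}(1-g/u_{ji})$. The sum of the residues is the
coefficient of $1/x$ at infinity, which is $-g\sum_am_a\omega_a$. Hence
\begin{equation}\label{A}
A(z):=\sum_jz_j^L\prod_{i\ne j}\Bigl(1-\frac g{u_{ji}}\Bigr)=\sum_am_a\omega_a .
\end{equation}
Inverting all the equations replaces $(g,\omega_a,z_j^L)$ by
$(-g,\omega_a^{-1},z_j^{-L})$ and leaves the roots unchanged. So also
\begin{equation}\label{B}
B(z):=\sum_jz_j^{-L}\prod_{i\ne j}\Bigl(1+\frac g{u_{ji}}\Bigr)=\sum_am_a\omega_a^{-1}.
\end{equation}
The product of all the equations gives $p^L=\prod_a\omega_a^{m_a}$, where
$p=\prod_jz_j$. Identities of this kind are known from the duality between spin
chains and Ruijsenaars--Schneider systems \cite{GZZ}.

For the rest of this section take three particles of three different colours,
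say $1,2,3$. Then $\omega_1,\omega_2,\omega_3$ are the roots of
\begin{equation}\label{cubic}
\omega^3-A(z)\,\omega^2+p^LB(z)\,\omega-p^L=0 .
\end{equation}
We may thus regard the momenta as free variables, in the connected set
\[
D=\{z\in(\CC^*)^3:\ u_1,u_2,u_3\ \hbox{distinct}\},
\]
and the twists as functions of them.

\subsection{The complex string}

Fix $g\ne0$. For $u=u(z)$ put $\xi(u)=\bigl|\log|z|\bigr|$. From
$u\mp2i=(z\mp i)^2/z$ we get
\[
4\cosh\xi(u)=|u-2i|+|u+2i| .
\]
Hence $\xi$ vanishes exactly on the segment $[-2i,2i]$, and $\xi(x+iy)$
increases strictly with $|x|$. The function $\xi(2g+iy)-\xi(g+iy)-\xi(iy)$ is
positive at $y=2$ and behaves as $-\log y$ for large $y$. Let $y>2$ be a zero of
it. Choose
\[
u_1=2g+iy,\qquad u_2=g+iy,\qquad u_3=iy,\qquad |z_1|>1>|z_2|,|z_3| .
\]
With $\xi_j=\xi(u_j)>0$ we have $\xi_1=\xi_2+\xi_3$, that is $|p|=1$. For every
$z$, ${\rm Im}(z+z^{-1})={\rm Im}\,u(z)\,\tanh\log|z|$. Therefore
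\begin{equation}\label{ImE}
{\rm Im}\,\En=y\bigl[\tanh(\xi_2+\xi_3)-\tanh\xi_2-\tanh\xi_3\bigr]<0 .
\end{equation}
This string has real total momentum and non-real energy.

We next deform it to a zero of $A$ and $B$. Put $\delta_1=u_{12}-g$ and
$\delta_2=u_{23}-g$. On the curve $\delta_1=\delta_2=0$, $p$ is a non-constant
analytic function of $u_3$. After a small move along $|p|=1$ we may assume that
its derivative is non-zero. Then $(p,\delta_1,\delta_2)$ are local coordinates.
Keep $p$ fixed, and let $(\delta_1,\delta_2)$ range over a small closed
polydisc in $D$ on which ${\rm Im}\,\En<0$ and $|z_1|>1>|z_3|$.

With $X_j=z_j^L$, the equations $A=B=0$ read
\[
\alpha_1X_1\delta_1+\alpha_2X_2\delta_2=-\alpha_3X_3,\qquad
\beta_2X_2^{-1}\delta_1+\beta_3X_3^{-1}\delta_2=-\beta_1X_1^{-1}.
\]
The $\alpha_j,\beta_j$ are analytic on the polydisc and independent of $L$. At
its centre $\alpha_1=\beta_3=1/(2g)$, so we may assume that $\alpha_1\beta_3$
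has no zero. For large $L$ the system is equivalent to
\[
\delta_1=\frac{\alpha_2\beta_1X_2/X_1-\alpha_3\beta_3}{\alpha_1\beta_3X_1/X_3-\alpha_2\beta_2},\qquad
\delta_2=\frac{\alpha_3\beta_2X_3/X_2-\alpha_1\beta_1}{\alpha_1\beta_3X_1/X_3-\alpha_2\beta_2}.
\]
Since $|X_1X_2X_3|=1$, the right sides are
$O(|X_3/X_1|+|X_1|^{-3}+|X_3|^3)$ and tend to zero uniformly. For
$L\ge L_0(g)$ they map the polydisc into itself. Brouwer's theorem then gives a
point $z^*\in D$ with
\begin{equation}\label{star}
A(z^*)=B(z^*)=0,\qquad |p|=1,\qquad \En(z^*)\notin\RR .
\end{equation}
At $z^*$ the cubic (\ref{cubic}) is $\omega^3=p^L$. Its roots are distinct and
have modulus one.

\subsection{The continuation in the twists}

Let $L\ge L_0(g)$ and let ${\cal H}(\phi_1,\phi_2,\phi_3)$ be a real family. Let
$Z\subset\RR^3$ be the set of twists at which the energy of some admissible
solution is an eigenvalue of ${\cal H}$. Suppose that $Z$ is not a null set.

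The map $z\mapsto(A,B,p^L)$ is a regular map between irreducible varieties of
dimension three. Outside a hypersurface of the target it is therefore a finite
unramified covering, possibly empty. The real twists lying over that
hypersurface, and those with two equal $\omega_a$, form a null set. Cover the
other twists by countably many small balls. On each ball the solutions of the
three sum rules form finitely many analytic branches $z(\phi)$, and each branch
is locally biholomorphic.

For one of these branches, $\det[\En(z(\phi))-{\cal H}(\phi)]$ vanishes on a
real set of positive measure. It then vanishes identically, for complex $\phi$
as well. Thus
\begin{equation}\label{det}
\det[\En(z)-{\cal H}(\phi(z))]=0
\end{equation}
on an open subset of $D'$, the part of $D$ where (\ref{cubic}) has distinct
roots. The set $D'$ is the complement of a hypersurface, so it is connected, and
it contains $z^*$. Along a path in $D'$ the roots of (\ref{cubic}) and their
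logarithms continue analytically. Hence (\ref{det}) holds at $z^*$. There
$\phi$ is real and $\En$ is not, which is a contradiction.

\medskip\noindent{\bf Result 2.} {\it Let $N\ge3$, $g\ne0$ and $L\ge L_0(g)$,
and let ${\cal H}(\phi)$ be any real family. For almost every $\phi\in\RR^3$, no
admissible solution of (\ref{BA1}), (\ref{BA2}) with three particles of
different colours has its energy in the spectrum of ${\cal H}(\phi)$.}

\medskip
Nothing was assumed about the eigenvectors, or about how ${\cal H}$ depends on
$g$ and $L$. Discarding the complex solutions does not help, since those with
real momenta are excluded as well.

\subsection{The missing state}

The reality of the spectrum is the only obstacle for three particles. Let $H_0$
be the $SU(N)$ Fermi--Hubbard Hamiltonian on the infinite chain, with hopping
$+1$ and energy $g$ for each pair on a site. Let
$\Psi(x_1,x_2,x_3)\in(\CC^N)^{\otimes3}$ be a Bethe wave function with $z\in D$,
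built from Yang's scattering matrix. The two-body conditions give
$(H_0-\En)\Psi=0$ except at $x_1=x_2=x_3$ \cite{CH}.

At those points $\Psi$ and $H_0\Psi$ lie in $\wedge^3\CC^N$. The component of
$\Psi$ in this space is a fixed vector times the symmetric function
\[
\psi(x)=\sum_{P\in S_3}\prod_{i<j}\Bigl(1+\frac g{u_{P_i}-u_{P_j}}\Bigr)\prod_jz_{P_j}^{x_j},
\qquad x_1\le x_2\le x_3 .
\]
Let $A_1,B_1$ be the functions $A,B$ for $L=1$. Then $\psi(0,0,0)=6$,
$\psi(0,0,1)=2A_1$ and $\psi(-1,0,0)=2B_1$. Expanding in $g$ and using
$u_{ij}=(z_i-z_j)(1+z_iz_j)/(z_iz_j)$, we find
\[
A_1+B_1+3g-\En=g^2\sum_j\frac{z_j+z_j^{-1}}{\prod_{i\ne j}u_{ji}}
=\frac{2g^2p}{\prod_{i<j}(1+z_iz_j)}=\frac{2g^2}{\En+p+p^{-1}} .
\]
So the defect found by Choy and Haldane can be written as
\[
[(H_0-\En)\Psi](x,x,x)=\frac{2g^2\,\Psi(x,x,x)}{\En+p+p^{-1}} .
\]
The denominator is that of a free particle with hopping $-1$. We therefore add
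a trimer with amplitude $\chi(x)\in\wedge^3\CC^N$, and define
$H'(\Psi,\chi)=(\Psi',\chi')$ by
\begin{equation}\label{Hprime}
\begin{split}
\Psi'&=H_0\Psi-\sqrt2\,g\,\delta_{x_1x_2}\delta_{x_2x_3}\,\chi(x_1),\\
\chi'(x)&=-\chi(x+1)-\chi(x-1)+\sqrt2\,g\,\Psi(x,x,x).
\end{split}
\end{equation}
With $\chi(x)=\sqrt2\,g\,\Psi(x,x,x)/(\En+p+p^{-1})$, {\it every three-particle
Bethe wave function is an exact eigenfunction of the nearest-neighbour operator
$H'$.} On a ring the trimer carries the product of the twists of its three
colours, so no new quantization condition arises. The operator $H'$ is
self-adjoint for the indefinite form $\|\Psi\|^2-\|\chi\|^2$.

\section{The ground state}

One might still hope that the equations give the exact ground state of some
Hamiltonian at finite density. We now allow arbitrary $L$ and arbitrary particle
numbers with $m_1,m_2,m_3\ge1$.

\subsection{The levels at weak coupling}

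Call a real or complex twist {\it generic} if $\omega_a\ne\omega_b$ for
$a\ne b$, and $\omega_a\omega_b\ne(-1)^L$ for all $a,b$. Give particle $j$ a
colour $a_j$ and an integer $I_j$, the integers of one colour being distinct
modulo $L$. The free momenta are
\[
z_j^0=\exp\bigl(i(2\pi I_j+\phi_{a_j})/L\bigr).
\]
Since $u(z)=u(z')$ means $z=z'$ or $zz'=-1$, the $u(z_j^0)$ are distinct at a
generic twist.

Attach to particle $j$ a group of roots: $v_j^0=u_j$, and $v_j^b\in V_b$ for
$1\le b<a_j$. Use $\rho_j^b=f(v_j^{b-1}-v_j^b)$ as unknowns, so that
\[
v_j^b=v_j^{b-1}-\frac g2-\frac g{\rho_j^b-1},
\]
and put $\rho_j^{a_j}=1$. Equations (\ref{BA1}), (\ref{BA2}) become
\begin{equation}\label{group}
z_j^L\doteq\omega_1\rho_j^1,\qquad
\omega_b\rho_j^b\doteq\omega_{b+1}\rho_j^{b+1}\quad(1\le b<a_j).
\end{equation}
The sign $\doteq$ means that the right side is multiplied by {\it linking
factors}. In the equation of a root $x\in V_b$, a root $y$ of another group
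contributes $f(x-y)$ if $y\in V_{b\pm1}$, and $f((y-x)/2)$ if $y\in V_b$ and
$b\ge1$. The logarithms of these two factors are
\begin{equation}\label{links}
\frac g{x-y}+O(g^3),\qquad -\frac{2g}{x-y}+O(g^3).
\end{equation}

At $g=0$ the system is triangular and has the non-degenerate solution
$z_j=z_j^0$, $\rho_j^b=\omega_{a_j}/\omega_b\ne1$. The implicit function theorem
gives an analytic level $\En(g,\phi)$ for small $g$, uniformly on compact sets
of generic twists. The {\it ground state level} is the one that starts from the
Fermi sea, where the $I_j$ of each colour are consecutive.

We need one condition on the level.
\begin{itemize}
\item[(U)] Particle 1 has colour 1, particle 2 has colour 2, and no other pair
with these colours has $I_i+I_j\equiv I_1+I_2$ modulo $L$.
\end{itemize}
A Fermi sea with $m_1+m_2\le L+1$ satisfies (U): take the largest integer of
each colour. This covers every filling up to one particle per site, including
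that of Ref.~\cite{HPY}.

\subsection{The resonant pair}

Fix real $\phi_2,\dots,\phi_N$ and a compact real interval $J$ of values of
$\phi_1$ on which the twist is generic. Choose a real $\phi_1^*$ at which
$z_1^0z_2^0=-1$. Stars will denote free values at this twist. The only
genericity condition violated there is $\omega_1\omega_2\ne(-1)^L$. By (U), the
only coincidence among the $u_j^*$ is $u_1^*=u_2^*$.

We merge the first two groups into one, with roots $u_1,u_2$ and $v\in V_1$. Put
$\rho=f(u_1-v)$ and $\rho'=f(u_2-v)$, and introduce $q$ by
\begin{equation}\label{q}
g=q(\rho-1),\qquad v=u_1-g/2-q .
\end{equation}
The equations of the pair are
\begin{equation}\label{pair}
z_1^L\doteq\omega_1\rho,\qquad z_2^L\doteq\omega_1\rho',\qquad
\omega_1\rho\rho'\doteq\omega_2,\qquad u_1-u_2=q-\frac g{\rho'-1}.
\end{equation}
We take $z=z_1$ and $q$ as parameters and count $\phi_1$ among the unknowns. At
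$q=0$ we have $g=0$ and the solution
\[
z_2=-1/z,\qquad\phi_1=\phi_1^*,\qquad\rho=z^L/\omega_1^*,\qquad\rho'=\omega_2/z^L,
\]
with the other groups at their free values.

Let $G$ be the set of $z\in\CC^*$ with $z^2\ne-1$, $z^L\ne\omega_2$ and
$u(z)\ne u_j^*$ for $j\ge3$. It omits only finitely many points of the unit
circle, and it contains $z_1^*$. For $z\in G$ the system is analytic and this
solution is non-degenerate. Indeed, the last equation of (\ref{pair}) fixes
$z_2$, the product of the first three fixes $\phi_1$, and the remaining unknowns
follow in turn. So all unknowns, and $\En$, are analytic in $(z,q)$ near
$G\times\{0\}$.

Where $z^L\ne\omega_1^*$ we may use $(z,g)$ as coordinates, by (\ref{q}). Write
$u=u(z)$ and
\[
\phi_1=\phi_1^*+gt,\qquad 1+\frac1{z_1z_2}=g\eta,\qquad \En=\En^*+g\En' .
\]
The functions $t,\eta,\En'$ are analytic. We compute them at $g=0$.

Since $u_1-u_2=g\eta(z_1-z_2)$, the last equation of (\ref{pair}) gives
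\begin{equation}\label{eta}
\eta=\frac1{z_1-z_2}\Bigl(\frac{\omega_1^*}{z_1^L-\omega_1^*}-\frac{\omega_1^*}{z_2^L-\omega_1^*}\Bigr)
=\frac1L\sum_{\zeta^L=\omega_1^*}\frac1{u-u(\zeta)} .
\end{equation}
The second form follows from partial fractions and $z_1z_2=-1$. Next multiply
the first three equations of (\ref{pair}). By (\ref{links}),
\[
(z_1z_2)^L=\omega_1\omega_2\exp\Bigl(g\sum_{j\ge3}\frac{\kappa_j}{u-u_j^*}+O(g^2)\Bigr).
\]
Counting the linking factors gives $\kappa_j=1$ for $a_j=1$, $\kappa_j=3-2=1$
for $a_j=2$, and $\kappa_j=4-2=2$ for $a_j\ge3$. The terms of order $g$ yield
\begin{equation}\label{t}
it=L\eta-\sum_{j\ge3}\frac{\kappa_j}{u-u_j^*}.
\end{equation}

The pair has energy $g\eta(z_1+z_2)=g\eta u+O(g^2)$. For $j\ge3$, the product
of the equations (\ref{group}) gives
\[
L\log\frac{z_j}{z_j^*}=g\Bigl(it\,\delta_{a_j1}-\frac{\kappa_j}{u-u_j^*}+c_j\Bigr)+O(g^2),
\]
with $c_j$ independent of $z$. To first order, the energy of particle $j$
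changes by $u_j^*\log(z_j/z_j^*)$. Adding these contributions and using
(\ref{t}), we obtain
\begin{equation}\label{E1}
L\En'=it\,(u+c)+c',
\end{equation}
with $c,c'$ independent of $z$.

Put $u=2i\mu$. By (\ref{eta}) and (\ref{t}), $-2t$ is a real rational function
of $\mu$ with simple real poles. The residue at $u_1^*/2i$ is $+1$. The residue
at the position of a particle of colour 3 is $-2$. Hence two consecutive poles
have residues of opposite signs, and $t$ has a strict local extremum between
them. For a real $t_0\ne0$ slightly beyond the extremal value, the equation
$t=t_0$ has non-real roots $\mu,\bar\mu$. Let $z_\pm$ be corresponding values of
$z$. They are off the unit circle, so they lie in $G$ and $z_\pm^L\ne\omega_1^*$.

By Hurwitz's theorem, for small real $g$ there are points $z_\pm(g)\to z_\pm$
with $t(z_\pm(g),g)=t_0$. Both have the real twist $\phi_1^*+gt_0$. By
(\ref{E1}) their energies differ by
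\begin{equation}\label{diff}
\En_+-\En_-=-\frac{4igt_0}L\,{\rm Im}\,\mu+o(g).
\end{equation}
For small $g\ne0$, at least one of the two energies is not real.

\subsection{The continuation of the level}

It remains to join these points to the level $\En(g,\phi)$ at fixed $g$. Near
$(z,q)=(z_1^*,0)$ use the coordinates $(s,q)$, where $s=\rho-1$. They are valid
on a small polydisc $|s|,|q|<2r$, and $g=sq$ there.

At $(s,q)=(0,r)$ we have $g=0$, and (\ref{pair}) gives the free solution at a
twist $\phi_1^r$ close to $\phi_1^*$. Because $u_1-u_2=r\ne0$, this twist
differs from $\phi_1^*$, and it is generic. Near that point (\ref{pair}) implies
(\ref{group}). By uniqueness in the implicit function theorem, the energy there
is $\En(g,\phi)$.

Choose two paths, independent of $g$. The first joins $J$ to $\phi_1^r$ through
generic complex values of $\phi_1$; the non-generic values are discrete. The
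second lies in $G\setminus\{z^L=\omega_1^*\}$. It starts at the point
$(s,q)=(r,0)$ and passes through $z_+$ and $z_-$.

Now fix a small real $g\ne0$. Suppose that a real family ${\cal H}(\phi_1)$
satisfies $\det[\En-{\cal H}(\phi_1)]=0$ on $J$. This identity continues along
the first path. It therefore holds near $q=r$ on the connected annulus
$\{sq=g,\ |s|,|q|<2r\}$, and hence on the whole annulus. In particular it holds
near $s=r$. From there it continues along the second path, in the coordinates
$(z,g)$, to $z_\pm(g)$. This contradicts (\ref{diff}). None of the smallness
conditions on $g$ involves ${\cal H}$.

\medskip\noindent{\bf Result 3.} {\it Fix $L$, a level with $m_1,m_2,m_3\ge1$
satisfying (U), and $\phi_2,\dots,\phi_N,J$ as above. There is $g_0>0$ such
that, for $0<|g|<g_0$, no real family ${\cal H}(\phi_1)$ has $\En(g,\phi)$ as an
eigenvalue for all $\phi_1\in J$. This applies to the ground state level at every
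filling up to one particle per site.}

\medskip
Suppose that ${\cal H}(g,\phi_1)$ is entire in both variables, with real
spectrum when both are real. An example is any Hermitian Hamiltonian polynomial
in the coupling. The restriction to small $g$ then disappears: {\it no analytic
continuation of the level is an eigenvalue on any open set of $(g,\phi_1)$.}
Otherwise the determinant identity would continue back to weak coupling.

\section{Conclusions}

The $SU(n)$ Hubbard model, together with its transfer matrix, is a direct sum of
twisted Hubbard chains with explicit multiplicities. The $SU(N)$ Lieb--Wu
equations with $N\ge3$ describe neither this model nor any other Hermitian
Hamiltonian entire in the twists. The third colour enters both proofs directly.
It allows the string (\ref{ImE}), and it produces the negative residues in
(\ref{t}).

The results have the following limits. Results 2 and 3 concern exact finite-size
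energies as functions of the twists. They do not exclude agreement at an
isolated twist or only in the thermodynamic limit, nor the use of the equations
as an approximation. Result 2 requires $L\ge L_0(g)$. Result 3 requires weak
coupling or entire dependence on $g$.

The operator (\ref{Hprime}) has been constructed for three particles only. It
would be interesting to know whether further composite particles extend it to a
local model with indefinite metric for all particle numbers, and whether that
model has an $R$-matrix.

\end{document}
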